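# Removing splitness from the comparison of type-categories and categories with families in univalent foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahrens, Lumsdaine and Voevodsky proved in univalent foundations that categories with families (CwFs) are the same as *split* type-categories. We determine how far this comparison extends to arbitrary type-categories.

A contextual type-category on a univalent category is equivalent to a CwF exactly when that category is the Rezk completion of a strict one. The unrestricted comparison is equivalent to the axiom that sets cover all types, and no uniform splitting construction exists.

Using ∞-topos models, we show that the comparison can fail for a presheaf topos even when the axiom of choice holds, and for the category of sets even when excluded middle holds. These models also show that choice for $n$-types does not imply choice for $(n+1)$-types.

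## 1. Introduction

### 1.1 Definitions

We work in homotopy type theory (HoTT) [Book]. As in [ALV], "exists" means "merely exists", and a *category* $C$ has an arbitrary type $C_0$ of objects and sets of morphisms. It is *strict* if $C_0$ is a set, and *univalent* if identifications of objects coincide with isomorphisms. We write $y$ for the Yoneda embedding and $fg$ for $f\circ g$.

A *set cover* of a type $X$ is a surjection from a set onto $X$. Unless stated otherwise, all categories, presheaves and covers lie in one arbitrary universe $\mathcal U$. For a large category such as $\mathrm{Set}_{\mathcal V}$, take $\mathcal U$ above $\mathcal V$.

A *type-category* $T$ on $C$ consists of:

- a type $\mathrm{Ty}(\Gamma)$ for each object $\Gamma$;
- a map $\pi_A:\Gamma.A\to\Gamma$ for each $A:\mathrm{Ty}(\Gamma)$;
- for each such $A$ and $f:\Delta\to\Gamma$, an element $f^*A:\mathrm{Ty}(\Delta)$ and a map $q(f,A):\Delta.f^*A\to\Gamma.A$ exhibiting $\pi_{f^*A}$ as a pullback of $\pi_A$ along $f$.

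It is *split* if each $\mathrm{Ty}(\Gamma)$ is a set, $1^*A=A$, $(fg)^*A=g^*f^*A$, and, modulo the isomorphisms induced by these equalities,
$$q(1,A)=1,\qquad q(fg,A)=q(f,A)\,q(g,f^*A).$$
It is *contextual* if $C$ has a terminal object and every object is isomorphic to some $1.A_1.\cdots.A_r$. For example, a univalent category with finite limits carries the contextual *codomain type-category*, with $\mathrm{Ty}(\Gamma)=\sum_\Delta C(\Delta,\Gamma)$.

A *CwF* on $C$ is a map $p:\mathrm{Tm}\to\mathrm{Ty}$ of presheaves of sets, together with, for each $A\in\mathrm{Ty}(\Gamma)$, a chosen map $\pi_A:\Gamma.A\to\Gamma$ and a chosen square exhibiting $y\pi_A$ as the pullback of $p$ along $A$.

In either structure, a *display map* is a map into $\Gamma$ that is isomorphic over $\Gamma$ to some $\pi_A$. Display maps are stable under pullback. Two structures on $C$ are *equivalent* if they have the same display maps. This is weak equivalence of the associated full comprehension categories, since each is weakly equivalent to its category of display maps.

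A *splitting* of $T$ is a CwF on $C$ equivalent to $T$, and $T$ is *splittable* if one exists. One cannot also require a function choosing a type and an isomorphism for each display map. For the codomain type-category of sets, that would make the type of sets a retract of a set.

### 1.2 Previous results

**Theorem [ALV, §3].** *For every category $C$, the type of split type-categories on $C$ is equivalent to the type of CwFs on $C$. The equivalence preserves $\mathrm{Ty}$ and the maps $\pi_A$.*

That paper also identifies representable maps of presheaves on $C$ with CwFs on the Rezk completion. It leaves non-split type-categories untreated, and warns that classical splitting methods may no longer work. In ZFC these methods, due to Giraud and Bénabou, split every type-category [Ho, LW].

In HoTT the obvious candidate $\mathrm{Ty}(\Gamma)=(\Gamma\to\mathrm{Set})$ is not a set. Later work responds by changing the category of sets [GGMS] or the notion of model [vdW, AKX]. Most recently, Najmaei and van der Weide [NW] observe that the classical splittings work when *both* contexts and types form sets. They also construct a CwF from the types in one suitable internal universe. These results do not decide whether an equivalent CwF always exists.

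Sets need not cover in higher toposes [nLab], or in cubical sets over a Brouwerian metatheory [Sw1]. Let $\mathrm{AC}_n$ say that a set-indexed product of inhabited $n$-types is inhabited, so that $\mathrm{AC}_0$ is the usual axiom of choice. The implications between these axioms are part of an open question in [Book, Exercise 7.8]. In [Book, §10.4] it is suggested, without proof, that $\mathrm{AC}_0$ does not give set covers of all 1-types. I know of no earlier proof. The choice axioms separated in [AB] are different ones, graded by connectivity.

### 1.3 New results

**Theorem A (the comparison without splitness).** *Let $T$ be a type-category on $C$.*

1. *$T$ is splittable if and only if it is equivalent to a type-category in which each $\mathrm{Ty}(\Gamma)$ is a set. No condition on $C_0$ is needed.*
2. *If $C$ is strict, then $T$ is splittable. No condition on $\mathrm{Ty}$ is needed.*
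3. *If $C$ is univalent and $T$ is contextual, the following are equivalent:*
   - *(a) $T$ is splittable;*
   - *(b) some faithful functor from $C$ to a category with a CwF sends display maps to display maps;*
   - *(c) $C_0$ has a set cover, that is, $C$ is the Rezk completion of a strict category;*
   - *(d) every type-category on $C$ is splittable.*

   *If $C$ is locally cartesian closed and $T$ is its codomain type-category, they are also equivalent to:*
   - *(e) $T$ has a splitting with strictly stable unit, $\Sigma$-, $\Pi$- and extensional identity types.*

For $0\le n\le\infty$, where every type counts as an $\infty$-type, consider these statements:

- $\mathrm{SC}_n$: every $n$-type has a set cover.
- $\mathrm{Split}_n$: every type-category on a category with an $n$-type of objects is splittable.

**Theorem B (exact logical strength).**

1. *$\mathrm{Split}_n\Leftrightarrow\mathrm{SC}_n$. Moreover, all type-categories on univalent categories are splittable if and only if $\mathrm{SC}_1$ holds.*
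2. *There is no function assigning a splitting to every contextual type-category on a univalent category.*

**Theorem C (independence).** *Assume ZFC with a proper class of inaccessible cardinals.*

1. *For each $1\le d\le\infty$ there is a nontrivial model of HoTT in which $\mathrm{AC}_n$ holds for all $n<d$, but some $d$-type has no set cover in any universe. In this model $\mathrm{Split}_n$ holds for $n<d$, while $\mathrm{Split}_d$ and $\mathrm{AC}_d$ are false.*
2. *In the model for $d=1$, the axiom of choice holds and the codomain type-category of some presheaf topos fails all of (a)–(e).*
3. *There is a nontrivial model of HoTT with excluded middle in which the codomain type-category of $\mathrm{Set}_{\mathcal V}$ fails all of (a)–(e), for every universe $\mathcal V$.*

*The failures in (2) and (3) hold however large the CwF is allowed to be.*

The simplicial model satisfies $\mathrm{AC}_\infty$, and hence $\mathrm{Split}_\infty$, so these are independence results. Excluded middle in C(3) cannot be strengthened to choice: under $\mathrm{AC}_0$, the set of ordinals covers $\mathrm{Set}_{\mathcal V}$ [Book, §10.4].

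The positive directions adapt classical constructions, credited below. The main contributions are the converses and the models. The proofs have not been formalized.

## 2. Proof of Theorem A

**Lemma 1.** *If the fibres of $X\to Y$ are sets and $Y$ has a set cover, then $X$ has a set cover.*

*Proof.* Given a set cover $S\to Y$, the pullback $S\times_YX$ is a sum of sets over a set, and it surjects onto $X$. ∎

### 2.1 Part (1)

A splitting gives an equivalent split type-category by [ALV], which proves one direction. For the other, assume each $\mathrm{Ty}(\Gamma)$ is a set. We use the right adjoint splitting, as in [Ho].

For a presheaf $P$, let $\mathrm{Sec}(P)$ be the type of the following data $s$:

- for each $x\in P(\Delta)$, an element $s(x):\mathrm{Ty}(\Delta)$;
- for $g:\Theta\to\Delta$, $x\in P(\Delta)$ and $x'\in P(\Theta)$ with $x'=x\cdot g$, a map $s(g;x',x):\Theta.s(x')\to\Delta.s(x)$ forming a pullback square over $g$.

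These must satisfy
$$s(1;x,x)=1,\qquad s(g;x',x)\,s(h;x'',x')=s(gh;x'',x).\tag{1}$$

A product of sets over any type is a set, so $\mathrm{Sec}(P)$ is a set whatever $C_0$ is. It is contravariantly functorial in $P$ by precomposition. Define
$$\mathrm{Ty}'(\Gamma)=\mathrm{Sec}(y\Gamma),\qquad \Gamma.s=\Gamma.s(1),\qquad q(f,s)=s(f;f1,1).$$
Then $\mathrm{Ty}'$ is a presheaf and the required squares are pullbacks.

We check the equations for $q$. By path induction, the isomorphism $\Delta.s(x')\cong\Delta.s(x)$ induced by an equality $x'=x$ is $s(1;x',x)$. Since $\mathrm{Ty}(\Delta)$ is a set, every other identification $s(x')=s(x)$ induces the same isomorphism. Thus $1^*s=s$ induces $s(1;1\circ1,1)=q(1,s)$. Likewise $(fg)^*s=g^*f^*s$ induces $s(1;(fg)1,f(g1))$, and the composition law becomes
$$s(f;f1,1)\;s(g;f(g1),f1)\;s(1;(fg)1,f(g1))=s(fg;(fg)1,1).$$
This follows from (1). We have therefore built a split type-category $T'$.

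Every display map of $T'$ is one of $T$. Conversely, given $A:\mathrm{Ty}(\Gamma)$, put $s(f)=f^*A$. Let $s(g;f',f)$ be the unique map over $g$ commuting with the maps $q$ into $\Gamma.A$. It forms a pullback square by the pasting lemma, and (1) holds by uniqueness. Since $\Gamma.s=\Gamma.1^*A\cong\Gamma.A$ over $\Gamma$, the structures $T$ and $T'$ are equivalent. Apply [ALV] to $T'$. ∎

### 2.2 Part (2)

Following Voevodsky [Vo], a *universe in $C$* is a map $d:E\to V$ with a chosen pullback along every map into $V$. The next lemma is a set-indexed form of the constructions in [LW, Aw].

**Lemma 2.** *Let $(d_s:E_s\to V_s)_{s:S}$ be universes in $C$, indexed by a set. Then*
$$p=\coprod_s y(d_s):\coprod_s yE_s\longrightarrow\coprod_s yV_s$$
*underlies a CwF whose display maps are exactly the pullbacks of the $d_s$.*

*Proof.* Since $S$ is a set, both sides are presheaves of sets, and the pullback of $p$ along $(s,f:\Gamma\to V_s)$ is the pullback of $yd_s$ along $yf$. The chosen pullback of $d_s$ along $f$ represents it. ∎

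**Lemma 3.** *Let $W_T$ be the type of universes in $C$ whose underlying map is a display map of $T$.*

1. *If $W_T$ has a set cover, then $T$ is splittable.*
2. *If $C_0$ is an $n$-type, with $n\ge0$, then so is $W_T$.*
3. *If $C$ is univalent and $C_0$ has a set cover, then so does $W_T$.*

*Proof.* (1) Apply Lemma 2 to a set cover $S\to W_T$. Pullbacks of the $d_s$ are display maps of $T$. Conversely, reindexing in $T$ makes each $\pi_A$ a universe, so $\pi_A$ equals some $d_s$.

(2) The type $W_T$ is built from $C_0$, hom-sets and propositions by dependent sums and products.

(3) In a univalent category, the type of pullbacks of a given cospan is a proposition. Hence the map $W_T\to C_0\times C_0$ recording domain and codomain has set fibres. Apply Lemma 1. ∎

If $C$ is strict, then $W_T$ is a set and covers itself. This proves A(2).

### 2.3 Part (3)

The two forms of (c) agree. A set cover $e:S\to C_0$ gives a strict category with objects $S$ and hom-sets $C(es,es')$, with a weak equivalence to $C$. Conversely, a weak equivalence into a univalent category is surjective on objects.

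The implications (d)⇒(a)⇒(b) are immediate, and (c)⇒(d) is Lemma 3.

**(b)⇒(c).** Let $F:C\to D$ be as in (b). It need not preserve any limits. Let $\mathrm{Tel}$ be the type of finite sequences
$$\tau=\bigl(B_1\in\mathrm{Ty}_D(F1),\ B_2\in\mathrm{Ty}_D(F1.B_1),\ \dots\bigr).$$
It is a sum over $\mathbb N$ of iterated sums of sets, so it is a set. Put
$$S=\sum_{\tau:\mathrm{Tel}}\ \sum_{\Gamma:C_0}\ (F\Gamma\cong F1.\tau).$$
Fix $\tau$. By univalence of $C$, an identification $(\Gamma,i)=(\Gamma',i')$ is an isomorphism $j:\Gamma\cong\Gamma'$ with $i'\circ Fj=i$. By faithfulness there is at most one. Thus $S$ is a set.

The image of the projection $S\to C_0$ contains $1$. Suppose it contains $\Gamma$, with $F\Gamma\cong F1.\tau$, and let $A:\mathrm{Ty}(\Gamma)$. The composite $F(\Gamma.A)\to F\Gamma\cong F1.\tau$ is a pullback of $F\pi_A$, hence a display map. So $F(\Gamma.A)\cong F1.\tau.B$ for some $B$, and the image contains $\Gamma.A$. By contextuality, $S\to C_0$ is surjective.

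**(c)⇒(e).** For maps $a:E\to V$ and $b:E'\to V'$ in a locally cartesian closed category, use its internal language to define:

- $\Sigma(a,b)$, the map into $\sum_{v:V}(E_v\to V')$ with fibre $\sum_{x:E_v}E'_{\beta x}$ over $(v,\beta)$;
- $\Pi(a,b)$, the map into the same object with fibre $\prod_{x:E_v}E'_{\beta x}$;
- $\mathrm{Eq}(a)$, the diagonal $E\to E\times_VE$;
- $\mathbf 1$, the identity of the terminal object.

By [Aw, §2], equipping a CwF $p$ with the four type formers amounts to exhibiting the presheaf maps $\Sigma(p,p)$, $\Pi(p,p)$, $\mathrm{Eq}(p)$ and $\mathbf 1$ as pullbacks of $p$.

By Lemma 1, some set $S_0$ covers the type of arrows of $C$. Let $S$ be the set of finite terms generated from $S_0$ by a constant $\mathsf{unit}$, a unary symbol $\mathsf{eq}$, and binary symbols $\mathsf{sig}$ and $\mathsf{pi}$. Extend $s\mapsto d_s$ from $S_0$ to $S$ by recursion, interpreting the symbols by the four operations above. Lemma 2 gives a CwF $p$ in which every map is a display map.

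An element at $\Gamma$ of the codomain of $\Pi(p,p)$ is a pair
$$A=(s,\ f:\Gamma\to V_s),\qquad B=(t,\ g:f^*E_s\to V_t).$$
Equivalently, it is a pair $(s,t)$ and a map $h$ from $\Gamma$ to the codomain of $\Pi(d_s,d_t)$. An element above it is a lift of $g$ along $d_t$, or equivalently a lift of $h$ along $\Pi(d_s,d_t)$.

For $\Sigma(p,p)$, an element above $(A,B)$ is a lift $x$ of $f$ along $d_s$ together with a lift of $g\langle1,x\rangle$ along $d_t$. Equivalently, it is a lift of $h$ along $\Sigma(d_s,d_t)$. These correspondences are natural in $\Gamma$, so
$$\Pi(p,p)\cong\coprod_{s,t}y\,d_{\mathsf{pi}(s,t)},\qquad \Sigma(p,p)\cong\coprod_{s,t}y\,d_{\mathsf{sig}(s,t)}.$$
Since $y$ preserves limits, also $\mathrm{Eq}(p)\cong\coprod_s y\,d_{\mathsf{eq}(s)}$ and $\mathbf 1\cong y\,d_{\mathsf{unit}}$.

For any map of sets $\varphi:I\to S$, the map $\coprod_i y\,d_{\varphi(i)}$ is the pullback of $p$ along $(i,f)\mapsto(\varphi(i),f)$. This supplies all four structures. Finally, (e)⇒(a) is immediate. ∎

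## 3. Proof of Theorem B

For a type $X$, let $L(X)$ be the category whose objects are finite lists $(x_i)_{i\in I}$ of elements of $X$, with
$$\mathrm{Hom}\bigl((x_i)_{i\in I},(x'_j)_{j\in J}\bigr)=\prod_{j\in J}\sum_{i\in I}\|x_i=x'_j\|_0.$$
Composition composes index maps and concatenates paths. If $X$ is an $n$-type with $n\ge0$, so is $L(X)_0$.

For a 1-type $X$, define $\widehat L(X)$ by the same formula, but let $I$ range over all finite sets. The type of finite sets is equivalent to a small type, by the higher inductive construction of the Rezk completion [Book, §9.9]. The truncations in the formula are now redundant, and an isomorphism is a bijection of index sets over $X$. Hence $\widehat L(X)$ is univalent.

In both categories the empty family is terminal and disjoint union gives products. Write $[x]$ for a one-element family. Both categories carry a contextual type-category $T_X$ with
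$$\mathrm{Ty}(\Gamma)=X,\qquad\Gamma.x=\Gamma\times[x],\qquad f^*x=x,\qquad q(f,x)=f\times1.$$

**Lemma 4.** *From a splitting of $T_X$, on either category, one can construct a set cover of $X$.*

*Proof.* Let $\mathrm{Ty}'$ be the presheaf of types of the splitting. Let $S\subseteq\mathrm{Ty}'(1)$ consist of those $B$ for which the index set of $1.B$ is contractible. Send such a $B$ to the unique entry of $1.B$.

For each $x:X$, the map $[x]\to1$ is a display map, so $1.B\cong[x]$ for some $B$. This isomorphism induces a bijection of index sets, so $B\in S$. It also shows that the entry of $1.B$ is merely equal to $x$. ∎

**Part (1).** Lemma 3 gives $\mathrm{SC}_n\Rightarrow\mathrm{Split}_n$, and Lemma 4 for $L(X)$ gives the converse. The objects of a univalent category form a 1-type, so $\mathrm{SC}_1$ suffices in that case. Lemma 4 for $\widehat L(X)$ shows that it is necessary.

**Part (2).** By Lemma 4, such a function would assign a set cover to every 1-type in $\mathcal U$. We show that this is impossible; this last step is probably folklore.

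Let $Z$ be the type of triples $(X,S,e)$ with $X$ a 1-type and $e:S\to X$ a set cover. An identification $(X,S,e)=(X',S',e')$ consists of a bijection $\sigma:S\simeq S'$ and a point of the fibre over $e'\sigma$ of the restriction map
$$-\circ e:(X\simeq X')\longrightarrow(S\to X').$$
This map is injective on identifications. Indeed, homotopies into a 1-type take values in sets, so two that agree along a surjection are equal. Its fibres are therefore sets, and $Z$ is a 1-type.

A uniform choice of covers would make the type of 1-types a retract of $Z$, and so a 1-type. But the circle is a 1-type, and $(S^1=S^1)\simeq(S^1\simeq S^1)$ is not a set, because the identity has a nontrivial self-homotopy [Book, §§6.4, 8.1]. ∎

## 4. Proof of Theorem C

We first record two elementary facts internal to HoTT (compare [Book, Exercise 7.9]).

**Lemma 5.**

1. *$\mathrm{AC}_n$ implies $\mathrm{SC}_n$.*
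2. *Assume $\mathrm{AC}_0$. If $(Y_k)_{k:\mathbb N}$ are inhabited types and $\sum_kY_k$ has a set cover, then $\prod_kY_k$ is inhabited.*

*Proof.* (1) For an $n$-type $X$, the fibres of $X\to\|X\|_0$ are inhabited $n$-types. Any section is a set cover.

(2) For a set cover $S$, the composite $S\to\sum_kY_k\to\mathbb N$ is a surjection of sets. A section gives an element of the product. ∎

### 4.1 Semantics

We now argue externally, using Shulman's theorem [Sh]: every Grothendieck ∞-topos is presented by a model of type theory with univalent universes. In this model:

- types in context $\Gamma$ are maps into $\Gamma$;
- sums, products, identity types, natural numbers and truncations have their ∞-categorical meanings;
- the universes classify relatively $\kappa$-compact maps, for sufficiently large inaccessible $\kappa$.

Thus families of $n$-types are $n$-truncated maps, and surjections are effective epimorphisms. We take the first universe large enough to contain the families constructed below. We use higher inductive types only through their universal properties, so closure of universes under them up to equivalence suffices.

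We also use these standard facts from [Lu, §§5.5.6, 6.2.2, 6.5.1]:

- topologies on an ∞-category correspond to topologies on its homotopy category;
- sheafification is the localization at the covering sieves, and is left exact;
- left exact colimit-preserving functors between ∞-toposes preserve $n$-truncated and $n$-connected maps.

As in [Book], an object is *$n$-connected* if its $n$-truncation is terminal.

### 4.2 The topos of a tower

Let $H_0\leftarrow H_1\leftarrow\cdots$ be a tower of connected simplicial abelian groups, with homomorphisms $p_{m,k}:H_m\to H_k$ for $m\ge k$. Define a category $\mathcal K$, enriched in Kan complexes, whose objects are the natural numbers and whose mapping spaces are
$$\mathcal K(m,k)=\begin{cases}H_k&m\ge k,\\ \varnothing&m<k.\end{cases}$$
For $g\in\mathcal K(m,k)$ and $h\in\mathcal K(r,m)$, set $g\circ h=g+p_{m,k}(h)$. The identities are the zero elements. We regard $\mathcal K$ as an ∞-category.

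Its homotopy category is the chain $(\mathbb N,\ge)$. The nonempty sieves on $k$ are the sieves $R_{k,m}$, for $m\ge k$, of arrows with domain at least $m$. They form a topology. Let $\mathcal E$ be the ∞-topos of sheaves and $a$ the sheafification functor. Put $u_k=a(yk)$, and let $\rho_{m,k}:u_m\to u_k$ be induced by the zero arrow.

This is a higher analogue of a Fraenkel–Mostowski permutation model. Permutation models were applied to HoTT in [Sw2], and the idea of using higher toposes to obstruct set covers appears in [nLab].

Every object of $\mathcal E$ is a colimit of the $u_k$. So a proposition in context $\Gamma$ holds if it holds after every pullback along a map $u_k\to\Gamma$. Likewise, an object receiving no map from any $u_k$ is initial.

**Lemma 6.**

1. *Every $Z\to u_k$ is a colimit in $\mathcal E/u_k$ of objects equivalent to some $\rho_{m,k}$. If $Z$ is not initial, some $\rho_{m,k}$ factors through it.*
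2. *The maps $\rho_{m,k}$ and $u_k\to1$ are effective epimorphisms. If $p_{m,k}$ is $n$-connected, so is $\rho_{m,k}$.*
3. *There is a left exact colimit-preserving functor $\omega$ from $\mathcal E$ to spaces with $\omega u_k\simeq H_k$ and $\omega\rho_{m,k}\simeq p_{m,k}$. In particular, no $u_k$ is initial.*
4. *Any two maps $u_j\to u_k$ become homotopic after precomposition with some $\rho_{m,j}$.*
5. *$\mathcal E$ satisfies excluded middle.*

*Proof.* (1) By left exactness, $Z$ is the sheafification of the presheaf $Z\times_{u_k}yk$. This presheaf is a colimit of representables over $yk$. Every arrow $m\to k$ is homotopic to zero, since $H_k$ is connected. If $Z$ is not initial, the diagram is nonempty.

(2) Factor the zero arrow as $ym\to R_{k,m}\to yk$. The first map is $p_{m,k}$ at stages $r\ge m$, and $\varnothing\to\varnothing$ at earlier stages. Sheafification inverts the second map. This proves the connectivity statement. A map of connected spaces is $(-1)$-connected, so $\rho_{m,k}$ is an effective epimorphism.

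The image of $yk\to1$ pulls back to a covering sieve on every representable. Hence $u_k\to1$ is an effective epimorphism too.

(3) For a presheaf $P$, put $\omega P=\operatorname{colim}_rP(r)$, taken along the zero arrows. This functor preserves colimits and finite limits, and it inverts every $R_{k,m}\to yk$. Therefore $\omega P\simeq\omega(aP)$, and its restriction to sheaves preserves colimits and finite limits. The sequence $(yk)(r)$ is eventually constant at $H_k$, and the zero arrow induces $p_{m,k}$.

(4) The space $\operatorname{colim}_r\mathrm{Map}(u_r,u_k)=\omega u_k$ is connected, and $\pi_0$ commutes with sequential colimits.

(5) By (1) and (2), every subobject of $u_k$ is initial or is all of $u_k$. Hence, for a proposition $P$ in any context, the proposition $P+\neg P$ holds after every pullback to a $u_k$. ∎

### 4.3 Choice without set covers: parts (1) and (2)

Put $d_i=d$ for all $i\ge1$ if $d$ is finite, and $d_i=i$ if $d=\infty$. Take
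$$H_k=\prod_{i=1}^kK(\mathbb Z/2,d_i),$$
with the projections as transition maps. As in Fraenkel's model with countably many pairs of socks, each stage will make only finitely many of countably many choices. Here, however, the obstruction to choosing is invisible to sets.

**$\mathrm{AC}_n$ holds for $0\le n<d$.** Choose $k_0$ such that $d_i>n$ for all $i>k_0$. For $m\ge k\ge k_0$, the map $p_{m,k}$ is $n$-connected, and so is $\rho_{m,k}$.

The objects $u_k$ with $k\ge k_0$ cover all the others. It therefore suffices to prove the following in $\mathcal E/u_k$, for $k\ge k_0$: every $n$-truncated effective epimorphism $Y\to I$, with $I$ a 0-truncated object, has a section.

By Lemma 6(1), $I=\operatorname{colim}_{j\in J}z_j$ with each $z_j$ an $n$-connected object of the slice. Since 0-truncation is a left adjoint and each $\tau_{\le0}z_j$ is terminal,
$$I\simeq\tau_{\le0}I\simeq\tau_{\le0}\bigl(\operatorname{colim}_J1\bigr)\simeq\coprod_{\pi_0|J|}1.$$
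Thus $Y=\coprod_iY_i$, where each $Y_i$ is $n$-truncated and covers the terminal object of the slice. In particular, $Y_i$ is not initial.

By Lemma 6(1), $Y_i$ receives a map from an $n$-connected object $z$. This map factors through $\tau_{\le n}z=1$, so $Y_i$ has a global element. Choosing one for each $i$ in the metatheory gives the section. The argument has no size restriction, so $\mathrm{AC}_n$ holds in every universe.

**Countable choice for $d$-types fails.** The natural numbers object is $\coprod_{\mathbb N}1$, so the objects $u_k$ form an internal family over $\mathbb N$. Each is a $d$-type, because $yk$ is $d$-truncated. Each is inhabited by Lemma 6(2).

We claim that $\prod_ku_k$ is initial. Otherwise it receives a map from some $u_j$, and we obtain $\varphi:u_j\to u_{j+1}$. Apply Lemma 6(4) to $\varphi\rho_{j+1,j}$ and the identity of $u_{j+1}$. For some $m\ge j+1$,
$$\varphi\,\rho_{m,j}\simeq\rho_{m,j+1}.$$
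Applying $\omega$, the projection $H_m\to H_{j+1}$ factors through $H_j$ up to homotopy. This projection is surjective on $\pi_{d_{j+1}}$. But the finite group $\pi_{d_{j+1}}H_{j+1}$ has twice as many elements as $\pi_{d_{j+1}}H_j$, a contradiction.

**Conclusion.** Hence $\mathrm{AC}_d$ is false in the model. By Lemma 5(2), the $d$-type $X=\sum_ku_k$ has no set cover in any universe. Lemma 5(1) and Theorem B(1) give the claims about $\mathrm{Split}_n$ and $\mathrm{Split}_d$. This proves part (1).

For part (2), take $d=1$ and argue inside the model. Regard $X$ as a univalent groupoid, and let $C$ be its category of presheaves of sets. This is a univalent presheaf topos. The Yoneda map $X\to C_0$ is an embedding, so $C_0$ has no set cover by Lemma 1. Apply Theorem A(3). ∎

### 4.4 The category of sets: part (3)

Take $H_k=K(\mathbb Z^k,1)$, with transition maps induced by
$$\mathbb Z^{k+1}\to\mathbb Z^k,\qquad(a_1,\dots,a_{k+1})\mapsto(2a_1,\dots,2a_k).$$
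Excluded middle holds by Lemma 6(5). We use two features of this tower. The images of later stages in $\mathbb Z^k$ have trivial intersection, so a family of sets can detect every loop at stage $k$. On the other hand, a set cover defined at stage $j$ cannot detect coordinates beyond $j$.

**A family of sets with faithful monodromy.** Fix $k$. For $l\ge k$, factor $\rho_{l,k}$ as
$$u_l\longrightarrow Q_{l,k}\longrightarrow u_k,$$
with the first map 0-connected and the second 0-truncated. Then $Q_k=\coprod_{l\ge k}Q_{l,k}\to u_k$ is 0-truncated. Let
$$\chi_k:u_k\to\mathrm{Set}_{\mathcal V}$$
classify it, where $\mathrm{Set}_{\mathcal V}$ now denotes the type of sets in $\mathcal V$.

The functor $\omega$ preserves these factorizations and coproducts. So $\omega Q_{l,k}\to H_k$ is the connected covering space belonging to the subgroup $2^{l-k}\mathbb Z^k$, and the fibre of $\omega Q_k\to H_k$ is the $\mathbb Z^k$-set
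$$\coprod_{r\ge0}\mathbb Z^k/2^r\mathbb Z^k.$$
This action is faithful. By left exactness, $\omega Q_k$ is pulled back along $\omega\chi_k$, so any loop killed by $\omega\chi_k$ acts trivially. Therefore
$$\omega\chi_k\text{ is injective on }\pi_1.\tag{2}$$

**There is no set cover.** Suppose that the type of set covers of $\mathrm{Set}_{\mathcal V}$, taken in any universe, is not initial. Then it has an element over some $u_j$. Such an element gives a 0-truncated map $v:S\to u_j$ and a map $e:S\to\mathrm{Set}_{\mathcal V}$ for which
$$(v,e):S\longrightarrow u_j\times\mathrm{Set}_{\mathcal V}$$
is an effective epimorphism.

Put $k=j+1$ and pull this map back along $(\rho_{k,j},\chi_k)$. The result covers $u_k$, so it is not initial. By Lemma 6(1) there are $m\ge k$ and $\lambda:u_m\to S$ with
$$v\lambda\simeq\rho_{m,j},\qquad e\lambda\simeq\chi_k\,\rho_{m,k}.\tag{3}$$

Let $\alpha$ be the $k$-th basis vector of $\pi_1H_m=\mathbb Z^m$. Since $k>j$, it maps to zero in $\pi_1H_j$. The map $\omega v$ is 0-truncated, hence injective on $\pi_1$. By the first equation in (3), $\omega\lambda$ kills $\alpha$.

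By the second equation, $\omega\chi_k$ then kills $p_{m,k}(\alpha)$. But $p_{m,k}(\alpha)$ is $2^{m-k}$ times a basis vector of $\mathbb Z^k$, so it is nonzero. This contradicts (2).

Thus the model satisfies the statement that $\mathrm{Set}_{\mathcal V}$ has no set cover, in each universe. Theorem A(3) completes the proof. ∎
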